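\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathcal X}
\newcommand{\Xb}{\overline{\mathcal X}}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the scaling limit theorem\\ for bisexual Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansaye, Caballero, M\'el\'eard and San Mart\'in showed that rescaled bisexual Galton--Watson processes converge to the unique strong solution of a two-dimensional stochastic equation with square-root diffusion coefficients and state-dependent jump rates. We give a short proof of their theorem. One family of exponential martingales yields tightness, non-explosion and the limiting equation. Pathwise uniqueness, boundary included, follows from the absorption at zero and one application of It\^o's formula, localized at the first time two solutions separate. The proof only needs linear growth of the mating function and an Osgood condition on the jump measure, in place of the original domination and first moment assumptions.
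\end{abstract}

\tableofcontents

\section{Introduction}

In a bisexual Galton--Watson process, a model due to Daley \cite{Daley}, offspring are produced by couples, and the number of couples is a function of the numbers of females and males. Such a process has no branching property, so its large population limit cannot be found by iterating generating functions. This limit was obtained by Bansaye, Caballero, M\'el\'eard and San Mart\'in \cite[Theorem 2.1]{BCMS}. The purpose of this paper is to prove their theorem more simply.

The proof in \cite{BCMS}, the only one we know of, has two parts. The first maps the chain exponentially into the unit square, computes the limits of all mixed moments of its increments, applies the general theorems of \cite{BCM} to get an auxiliary stochastic equation, and transforms that equation back. The second proves pathwise uniqueness. It estimates the supremum of the difference of two solutions by the inequalities of Burkholder--Davis--Gundy and Lenglart--L\'epingle--Pratelli, after cutting the jumps at a small level. The estimate holds for a short time and away from the axes, so it has to be iterated and then carried to the boundary.

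We change both parts. For the convergence, we keep the original coordinates, add a single point at infinity, and test the chain against complex exponentials that decay in both variables. The resulting martingales give tightness, rule out explosion and display the L\'evy--Khintchine symbol of the limiting equation. No moment expansion or auxiliary equation is needed. For the uniqueness, we use the fact that the square roots of the rates are Lipschitz on the sets $(\{0\}\cup[1/n,n])^2$, which contain pieces of the axes. If two solutions ever separate, both stay in such a set for a positive time afterwards. It\^o's formula for a smoothed Euclidean norm shows that they cannot separate there. Thus the interior and the axes are treated together, as are small and large jumps.

Several ingredients are borrowed. Exponential test functions are classical for branching processes, see Li \cite{Li}, and they also underlie \cite{BCM,BCMS}. The way we deduce tightness from them is standard, see \cite[Section 3.9]{EK}. Smoothing the norm to get an $L^1$ estimate goes back to Yamada and Watanabe \cite{YW}, and was used for branching equations with jumps by Fu and Li \cite{FL}. In several dimensions, $L^1$ estimates for jump equations appear in Graham \cite{Graham} and in Xi and Zhu \cite{XZ}. Our inequality \eqref{drift} is of the kind used in \cite[Sections 2 and 4]{XZ}, which is the closest earlier work for that step. Lemma \ref{absorb} adapts the Gronwall argument of \cite[Proposition 4.2]{BCMS}. No result of these articles is assumed. Besides basic stochastic calculus and weak convergence, we use Aldous' criterion, the equivalence between martingale problems and stochastic equations, and the Yamada--Watanabe theorem.

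\medskip
We now define the model. Write $\N=\{0,1,\dots\}$. For each $N\ge1$, let $g_N:\N^2\to\N$ be a mating function. As in \cite{BCMS}, $Z^N=(F^N,M^N)$ is an $\N^2$-valued chain such that
\begin{equation}\label{chain}
Z^N_{n+1}=Z^N_n+\sum_{p=1}^{F^N_n}\xi^{f,N}_{n,p}+\sum_{p=1}^{M^N_n}\xi^{m,N}_{n,p}+\sum_{p=1}^{g_N(Z^N_n)}\xi^{S,N}_{n,p}.
\end{equation}
The summands and $Z^N_0$ are independent. For $k\in I=\{f,m,S\}$, the vectors $\xi^{k,N}_{n,p}$ are copies of $\xi^{k,N}$, where
\[
\xi^{f,N}=(\mathcal E^{f,N},0),\qquad \xi^{m,N}=(0,\mathcal E^{m,N}),\qquad \xi^{S,N}=(L^{f,N},L^{m,N})
\]
have coordinates in $\{-1\}\cup\N$. They are the contributions of one female, one male and one couple.

Section 2 states the theorem. Section 3 proves the convergence, using the pathwise uniqueness established in Section 4. Appendix A states the three general tools. Appendix B compares our condition on small jumps with that of \cite[Section 4]{BCMS}, and is not used in the proof.

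\section{Main result}

\subsection{Assumptions and statement of convergence}

Let $\X=[0,\infty)^2$ and let $|\cdot|$ be the Euclidean norm. Fix a sequence $v_N\to\infty$ of positive numbers, and a bounded continuous function $h:\R\to\R$ equal to the identity on $[-1,1]$. Set
\[
H(u)=(h(u_1),h(u_2)),\qquad \mu^N_k=Nv_N\,\PP\big(\xi^{k,N}/N\in\cdot\,\big),\qquad Y^N_t=Z^N_{[v_Nt]}/N .
\]

\me{\bf Assumption A.} \emph{For each $k\in I$ there are a vector $b_k$, a matrix $c_k$ and a measure $\nu_k$ on $\X\setminus\{0\}$ integrating $1\wedge|u|^2$, such that, as $N\to\infty$,
\[
\int H\,d\mu^N_k\to b_k,\qquad \int HH^{\top}d\mu^N_k\to c_k+\int HH^{\top}d\nu_k,\qquad \int\phi\,d\mu^N_k\to\int\phi\,d\nu_k
\]
for every bounded continuous $\phi$ vanishing near $0$.}

\me The third limit gives $\liminf_N\int(w\cdot H)^2d\mu_k^N\ge\int(w\cdot H)^2d\nu_k$ for $w\in\R^2$, so $c_k$ is positive semidefinite. We fix any matrix $\Sigma_k$ with $\Sigma_k\Sigma_k^\top=c_k$.

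\me{\bf Assumption B.} \emph{There is a function $g:\X\to[0,\infty)$ with the following properties.}
\begin{itemize}
\item[\bf(B1)] $\sup_{z\in(\N/N)^2}|g_N(Nz)/N-g(z)|\to0$.
\item[\bf(B2$'$)] $\sup_{z\in\X}g(z)/(1+|z|)<\infty$.
\item[\bf(B3)] \emph{$g$ is locally Lipschitz and vanishes on both axes.}
\item[\bf(B4)] \emph{$\inf_{[\delta,n]^2}g>0$ whenever $0<\delta\le n<\infty$.}
\end{itemize}

\noindent{\bf Assumption C$'$.} \emph{With $\nu=\nu_f+\nu_m+\nu_S$, the increasing concave function
\[
\rho(x)=x+\int (x|u|)\wedge|u|^2\,\nu(du),\qquad x\ge0,
\]
is finite and satisfies $\int_0^1dx/\rho(x)=\infty$.}

\me The limiting rates are
\[
r_f(z)=z_1,\qquad r_m(z)=z_2,\qquad r_S(z)=g(z).
\]
For $k\in I$, let $B^k$ be a standard Brownian motion whose dimension is the number of columns of $\Sigma_k$. Let $Q^k$ be a Poisson measure on $\R_+\times\R_+\times\X$ with intensity $ds\,d\theta\,\nu_k(du)$, and let $\widetilde Q^k$ be its compensated measure. These six noises are independent. Solutions are c\`adl\`ag, $\X$-valued and adapted to a filtration which satisfies the usual conditions and for which the noises are Brownian and Poisson.

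\begin{thm}\label{main}
Suppose that Assumptions {\bf A}, {\bf B} and {\bf C$'$} hold and that $Z^N_0/N$ converges in law to an $\X$-valued variable $Z_0$. Then the equation
\begin{align}
Z_t=Z_0+\sum_{k\in I}\bigg\{&\int_0^tr_k(Z_s)\,b_k\,ds+\int_0^t\sqrt{r_k(Z_s)}\,\Sigma_k\,dB^k_s\nonumber\\
&+\int_0^t\!\!\int\ind_{\theta\le r_k(Z_{s-})}H(u)\,\widetilde Q^k(ds,d\theta,du)\nonumber\\
&+\int_0^t\!\!\int\ind_{\theta\le r_k(Z_{s-})}\big(u-H(u)\big)\,Q^k(ds,d\theta,du)\bigg\}\label{SDE}
\end{align}
has a pathwise unique strong solution $Z=(F,M)$, defined for all $t\ge0$, and $Y^N$ converges in law to $Z$ in $\D([0,\infty),\X)$.
\end{thm}

Since $\rho(1)<\infty$, we have
\begin{equation}\label{mom}
\int|u|\wedge|u|^2\,\nu(du)<\infty .
\end{equation}
We may therefore compensate all the jumps. With $\beta_k=b_k+\int(u-H(u))\,\nu_k(du)$, equation \eqref{SDE} is the same as
\begin{equation}\label{SDEc}
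dZ_t=\sum_{k\in I}\Big\{r_k(Z_t)\beta_k\,dt+\sqrt{r_k(Z_t)}\,\Sigma_k\,dB^k_t+\int\ind_{\theta\le r_k(Z_{t-})}\,u\,\widetilde Q^k(dt,d\theta,du)\Big\}.
\end{equation}

\subsection{The original statement}

Theorem \ref{main} contains \cite[Theorem 2.1]{BCMS}, and hence the applications to monogamous mating given there. Indeed, Assumption {\bf A} is (A1)--(A2) of that paper in vector form, with
\begin{gather*}
b_f=(\alpha_f,0),\qquad b_m=(0,\alpha_m),\qquad b_S=(\alpha^S_f,\alpha^S_m),\\
\Sigma_f=(\sigma_f,0)^\top,\qquad \Sigma_m=(0,\sigma_m)^\top,\qquad c_S=\big((\sigma^S_{\bullet,\star})^2\big)_{\bullet,\star\in\{f,m\}},
\end{gather*}
and with $\nu_f$ and $\nu_m$ placed on the first and second axis. If $\Sigma_S$ is the triangular factor of $c_S$ chosen there, the two coordinates of \eqref{SDE} are exactly their limiting system. Conditions {\bf(B1)}, {\bf(B3)} and {\bf(B4)} are unchanged. Their condition (B2), namely $g(z)\le a(z_1\wedge z_2)+b$, implies {\bf(B2$'$)}. Their Assumption C, namely $\int|u|\,\nu(du)<\infty$, gives $\rho(x)\le(1+\int|u|\,d\nu)\,x$ and so implies {\bf C$'$}.

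\section{Proof of the convergence}

The hypotheses of Theorem \ref{main} are in force in Sections 3 and 4. The letter $C$ denotes a finite constant which may change from line to line.

\subsection{Tightness and identification}

\begin{prop}\label{tight}
Every subsequence of $(Y^N)$ has a further subsequence converging in law in $\D([0,\infty),\X)$ to a weak solution of \eqref{SDEc}, whose initial law is that of $Z_0$.
\end{prop}

Let $\Lambda=\{\lambda\in\mathbb C^2:\operatorname{Re}\lambda_1>0,\ \operatorname{Re}\lambda_2>0\}$ and write $\lambda\cdot z=\lambda_1z_1+\lambda_2z_2$, without conjugation. By \eqref{mom}, the functions
\[
\psi_k(\lambda)=-\lambda\cdot\beta_k+\tfrac12\,\lambda\cdot c_k\lambda+\int\big(e^{-\lambda\cdot u}-1+\lambda\cdot u\big)\,\nu_k(du)
\]
are defined and continuous on the closure of $\Lambda$. For $z\in\X$, put
\[
e_\lambda(z)=e^{-\lambda\cdot z},\qquad G_\lambda(z)=e_\lambda(z)\sum_{k\in I}r_k(z)\psi_k(\lambda).
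\]
Let $\Xb=\X\cup\{\infty\}$ be the one-point compactification. For $\lambda\in\Lambda$, both $e_\lambda$ and $G_\lambda$ extend continuously to $\Xb$ with value $0$ at $\infty$, by {\bf(B2$'$)}. The discrete counterpart of $G_\lambda$ is
\[
G^N_\lambda(z)=v_N\,\E\big(e_\lambda(Z^N_1/N)-e_\lambda(z)\,\big|\,Z^N_0=Nz\big),\qquad z\in(\N/N)^2 .
\]

\begin{lem}\label{gen}
For every $\lambda\in\Lambda$, we have $\sup_{z\in(\N/N)^2}|G^N_\lambda(z)-G_\lambda(z)|\to0$.
\end{lem}

\begin{proof}
The measures $\mu^N_k$ and $\nu_k$ are carried by $[-1,\infty)^2$. On this set, the function
\[
R(u)=e^{-\lambda\cdot u}-1+\lambda\cdot H(u)-\tfrac12(\lambda\cdot H(u))^2
\]
is bounded and continuous, and it is $O(|u|^3)$ at $0$. So for any $\delta>0$, it is the sum of a function bounded in modulus by $\delta|H|^2$ and of a bounded continuous function vanishing near $0$. As $\int|H|^2d\mu^N_k$ is bounded in $N$, Assumption {\bf A} gives $\int R\,d\mu^N_k\to\int R\,d\nu_k$, and then $\int(e^{-\lambda\cdot u}-1)\,\mu^N_k(du)\to\psi_k(\lambda)$. Hence, for large $N$,
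\[
\E\,e^{-\lambda\cdot\xi^{k,N}/N}=\exp\big(\psi^N_k/(Nv_N)\big),\qquad\text{where }\psi^N_k\to\psi_k(\lambda).
\]
By the independence in \eqref{chain},
\[
G^N_\lambda(z)=e_\lambda(z)\,v_N\big(e^{\Psi^N(z)/v_N}-1\big),\qquad \Psi^N(z)=z_1\psi^N_f+z_2\psi^N_m+\frac{g_N(Nz)}N\,\psi^N_S .
\]
Write $x=1+|z|$. By {\bf(B1)} and {\bf(B2$'$)}, we have $|\Psi^N(z)|\le Cx$ and $|\Psi^N(z)-\sum_kr_k(z)\psi_k(\lambda)|\le\eps_Nx$, with $\eps_N\to0$ independent of $z$. Also $|e_\lambda(z)|\le Ce^{-ax}$ for some $a>0$. Since $|e^w-1-w|\le|w|^2e^{|w|}$,
\[
|G^N_\lambda(z)-G_\lambda(z)|\le Ce^{-ax}\Big(\eps_Nx+\frac{x^2}{v_N}\,e^{Cx/v_N}\Big).
\]
For large $N$ we have $C/v_N\le a/2$, so the right side tends to $0$ uniformly in $x\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tight}]
For $\lambda\in\Lambda$ and a path $y\in\D([0,\infty),\Xb)$, let
\[
\M^\lambda_t(y)=e_\lambda(y_t)-\int_0^tG_\lambda(y_s)\,ds .
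\]
By the Markov property, $e_\lambda(Y^N_t)-\int_0^{[v_Nt]/v_N}G^N_\lambda(Y^N_s)\,ds$ is a martingale for the natural filtration $(\mathcal F^N_t)$ of $Y^N$. Lemma \ref{gen} and the boundedness of $G_\lambda$ thus give
\begin{equation}\label{approx}
\M^\lambda(Y^N)=\text{martingale}+o(1),
\end{equation}
where the error tends to $0$ uniformly in $\omega$ and on bounded time intervals. We use this in three ways.

\me(I) \emph{Tightness in $\D([0,\infty),\Xb)$.} Fix $t$ and take $\lambda\in\Lambda$ real. For stopping times $\sigma\le\tau\le(\sigma+\delta)\wedge t$, \eqref{approx} yields
\[
\big|\E\big(e_\lambda(Y^N_\tau)-e_\lambda(Y^N_\sigma)\,\big|\,\mathcal F^N_\sigma\big)\big|\le\delta\|G_\lambda\|_\infty+o(1).
\]
The same holds for $e_\lambda^2=e_{2\lambda}$. From $(b-a)^2=(b^2-a^2)-2a(b-a)$ and $0\le e_\lambda\le1$, we get
\[
\E\big(e_\lambda(Y^N_\tau)-e_\lambda(Y^N_\sigma)\big)^2\le C\delta+o(1),
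\]
uniformly in $\sigma$ and $\tau$. The map $(e_{(2,1)},e_{(1,2)})$ is a homeomorphism from $\Xb$ onto a compact subset of $\R^2$, so tightness follows from Theorem \ref{aldous}.

Let $Z$ be the limit in law of a subsequence. It has the required initial law. Take times $s_1\le\dots\le s_j\le s\le t$ outside the countable set of fixed discontinuities of $Z$, and a continuous function $\Phi$ on $\Xb^{\,j}$. The functional
\[
y\mapsto\big(\M^\lambda_t(y)-\M^\lambda_s(y)\big)\,\Phi(y_{s_1},\dots,y_{s_j})
\]
is bounded and almost surely continuous at $Z$, so its expectation at $Z$ is zero by \eqref{approx}. By right-continuity, $\M^\lambda(Z)$ is a martingale for every $\lambda\in\Lambda$, in the usual augmentation of the filtration of $Z$.

\me(II) \emph{Non-explosion.} Take $\lambda=(\eps,\eps)$ with $\eps>0$, and set $V=\eps+1-e_\lambda$. The last two terms of $\psi_k(\lambda)$ are nonnegative, so $-\psi_k(\lambda)\le C\eps$. With $x=\eps(z_1+z_2)$, condition {\bf(B2$'$)} and the inequality $xe^{-x}\le1-e^{-x}$ give
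\[
-G_\lambda(z)\le C(\eps+x)e^{-x}\le CV(z),
\]
where $C$ does not depend on $\eps$. The bound $-G_\lambda\le CV$ also holds at $\infty$. As $V(Z_t)+\int_0^tG_\lambda(Z_s)\,ds$ is a martingale, $e^{-Ct}V(Z_t)$ is a nonnegative supermartingale. Therefore
\[
\PP\Big(\sup_{s\le t}V(Z_s)\ge1\Big)\le e^{Ct}\,\E V(Z_0)\longrightarrow0\qquad\text{as }\eps\to0 .
\]
Each set $\{V<1\}$ is a bounded subset of $\X$, so almost surely $Z\in\D([0,\infty),\X)$. The topology of this space is the one induced by $\D([0,\infty),\Xb)$, and the subsequence thus converges in law in $\D([0,\infty),\X)$.

\me(III) \emph{Identification.} Fix $w\in\R^2$, take $\lambda=(\eps,\eps)-iw$, and stop $\M^\lambda(Z)$ at $\inf\{t:|Z_t|\ge n\}$. On bounded time intervals, these martingales are bounded uniformly in $\eps\in(0,1]$. Letting $\eps\to0$ shows that
\[
e^{iw\cdot Z_t}-\int_0^te^{iw\cdot Z_s}\sum_{k\in I}r_k(Z_s)\psi_k(-iw)\,ds
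\]
is a local martingale. The function $\sum_kr_k(z)\psi_k(-iw)$ is the symbol of \eqref{SDEc}. By Theorem \ref{repr}, $Z$ has the law of a weak solution.
\end{proof}

\subsection{Uniqueness and convergence}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{tight} provides a weak solution, and Theorem \ref{unique} below gives pathwise uniqueness. By Theorem \ref{yw}, there is a strong solution $Z$, and every weak solution with the same initial law is distributed as $Z$. All the subsequential limits in Proposition \ref{tight} therefore coincide, and $Y^N$ converges in law to $Z$.
\end{proof}

\section{Pathwise uniqueness}

Once stopped, the Brownian integrals in this section have bounded integrands. The stopped integrals against $\widetilde Q^k$ have integrands bounded by $|u|$ and supported, at each time, by a set of $\theta$ whose length is bounded by a constant. By \eqref{mom}, all these integrals are martingales: the part $|u|\le1$ is square integrable and the part $|u|>1$ has integrable variation.

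\subsection{The system on the axes}

\begin{lem}\label{absorb}
Almost surely, a coordinate of a solution of \eqref{SDEc} which takes the value $0$ remains equal to $0$ afterwards.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $F$, whose equation involves only $k=f$ and $k=S$. Let $T_0=\inf\{t:F_t=0\}$ and $\eta=\inf\{t:|Z_t|\ge n\}$. By right-continuity, $F_{T_0}=0$ when $T_0<\infty$, so
\[
\bar F_t:=F_t-F_{t\wedge T_0}=F_t\ind_{t\ge T_0}\ge0 .
\]
By {\bf(B3)}, $g(z)\le Cz_1$ for $|z|\le n$. The drift of $F$ is thus at most $CF_s$ for $s<\eta$, and
\[
\E\bar F_{t\wedge\eta}\le C\,\E\int_0^{t\wedge\eta}\bar F_s\,ds\le C\int_0^t\E\bar F_{s\wedge\eta}\,ds .
\]
The middle term is at most $Cnt$. Gronwall's lemma gives $\E\bar F_{t\wedge\eta}=0$, and we let $n\to\infty$.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{unique}
Two solutions $Z$ and $Z'$ of \eqref{SDEc} with the same noises and the same initial value are indistinguishable.
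\end{thm}

\begin{proof}
(i) \emph{Localization.} Let $K_n=(\{0\}\cup[1/n,n])^2$ and $\Delta=Z-Z'$, and define the stopping times
\[
T=\inf\{t\ge0:\Delta_t\ne0\},\qquad \tau_n=\inf\{t\ge T:Z_t\notin K_n\text{ or }Z'_t\notin K_n\}.
\]
Suppose that $T<\infty$, and consider the four coordinates of $Z$ and $Z'$. Those which vanish at time $T$ stay at $0$, by Lemma \ref{absorb}. The others stay in a compact subset of $(0,\infty)$ for a positive time, by right-continuity. So almost surely on $\{T<\infty\}$, we have $\tau_n>T$ for some $n$. It is therefore enough to prove that $\tau_n\le T$ almost surely for each $n$.

Fix $n$ and write $\tau=\tau_n$. By {\bf(B3)} and {\bf(B4)}, each $r_k$ is Lipschitz on $K_n$ and maps it into $\{0\}\cup[\zeta,\infty)$ for some $\zeta>0$. On the latter set the square root is Lipschitz, with constant $\zeta^{-1/2}$. Put
\[
p^k_s=r_k(Z_s)-r_k(Z'_s),\qquad q^k_s=\sqrt{r_k(Z_s)}-\sqrt{r_k(Z'_s)} .
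\]
For $s<\tau$, the points $Z_s$ and $Z'_s$ are equal or both lie in $K_n$. In either case,
\begin{equation}\label{lip}
|p^k_s|+|q^k_s|\le C|\Delta_s|\qquad\text{and}\qquad|\Delta_s|\le2n .
\end{equation}

\me(ii) \emph{The estimate.} For $\eps>0$, let $\varphi(x)=\sqrt{\eps^2+|x|^2}$ on $\R^2$. Its gradient $x/\varphi(x)$ has norm at most $1$, and its Hessian is at most $\mathrm{Id}/\varphi(x)$. Moreover,
\begin{equation}\label{taylor}
D_u\varphi(x):=\varphi(x+u)-\varphi(x)-u\cdot\nabla\varphi(x)\le(2|u|)\wedge\frac{|u|^2}{2\varphi(x)} .
\end{equation}
The first bound holds because $\varphi$ is $1$-Lipschitz. The second is the inequality $\sqrt{a^2+b}\le a+b/(2a)$, with $a=\varphi(x)$ and $b=2x\cdot u+|u|^2$.

The measure $Q^k$ makes $\Delta$ jump by $\operatorname{sgn}(p^k_{s-})\,u$ at rate $|p^k_{s-}|\,\nu_k(du)$. By It\^o's formula, $\varphi(\Delta_{t\wedge\tau})-\int_0^{t\wedge\tau}A_s\,ds$ is a martingale starting from $\eps$, where
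\[
A_s=\sum_{k\in I}\Big\{p^k_s\,\beta_k\cdot\nabla\varphi(\Delta_s)+\tfrac12(q^k_s)^2\operatorname{tr}\big(c_k\nabla^2\varphi(\Delta_s)\big)+|p^k_s|\int D_{\operatorname{sgn}(p^k_s)u}\,\varphi(\Delta_s)\,\nu_k(du)\Big\}.
\]
Let $s<\tau$. By \eqref{lip} and $|x|\le\varphi(x)$, the first two terms are at most $C|\Delta_s|$. Using \eqref{taylor} as well, the third is at most $C\int(|\Delta_s||u|)\wedge|u|^2\,\nu_k(du)$. Hence
\begin{equation}\label{drift}
A_s\le C\rho(|\Delta_s|),
\end{equation}
with $C$ independent of $\eps$. Set $\ell(t)=\E|\Delta_{t\wedge\tau}|$. By \eqref{drift} and Jensen's inequality,
\[
\ell(t)\le\eps+C\,\E\int_0^{t\wedge\tau}\rho(|\Delta_s|)\,ds\le\eps+C\int_0^t\rho(\ell(s))\,ds=:L(t).
\]
The first inequality and \eqref{lip} show that $\ell$ is locally bounded, so $L$ is finite. Since $L'\le C\rho(L)$ almost everywhere, we obtain
\[
\int_\eps^{\ell(t)}\frac{dx}{\rho(x)}\le\int_\eps^{L(t)}\frac{dx}{\rho(x)}\le Ct\qquad\text{for every }\eps>0 .
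\]
By Assumption {\bf C$'$}, this forces $\ell(t)=0$. (Under the original Assumption C, this is just Gronwall's lemma.) By right-continuity, almost surely $\Delta_{t\wedge\tau}=0$ for all $t$, and so $\tau\le T$.
\end{proof}

\appendix

\section{General results used in the proof}

\begin{thm}[Aldous' criterion, {\cite[Theorem VI.4.5]{JS}}]\label{aldous}
Let $X^N$ be uniformly bounded c\`adl\`ag processes in $\R^d$, each adapted to its own filtration. Suppose that for every $t$,
\[
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \sup\E|X^N_\tau-X^N_\sigma|^2=0,
\]
where the supremum is over stopping times $\sigma\le\tau\le(\sigma+\delta)\wedge t$. Then $(X^N)$ is tight in $\D([0,\infty),\R^d)$.
\end{thm}

Let $\pi$ be a Radon measure on a second countable, locally compact Hausdorff space $U$. Let $b$, $\sigma$ and $\kappa$ be Borel coefficients such that $|b(x)|+|\sigma(x)|+\int|\kappa(x,v)|\wedge|\kappa(x,v)|^2\,\pi(dv)$ is locally bounded on $\R^d$. Consider the equation
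\begin{equation}\label{general}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t+\int_U\kappa(X_{t-},v)\,\widetilde Q(dt,dv),
\end{equation}
where $B$ is a standard Brownian motion and $Q$ is an independent Poisson measure with intensity $dt\,\pi(dv)$. Its symbol is
\[
\Theta(x,w)=iw\cdot b(x)-\tfrac12|\sigma(x)^\top w|^2+\int_U\big(e^{iw\cdot\kappa(x,v)}-1-iw\cdot\kappa(x,v)\big)\,\pi(dv).
\]

\begin{thm}[{\cite[Theorems II.2.42 and III.2.26]{JS}}]\label{repr}
Let $X$ be a c\`adl\`ag adapted process in $\R^d$. If $e^{iw\cdot X_t}-\int_0^te^{iw\cdot X_s}\Theta(X_s,w)\,ds$ is a local martingale for every $w\in\R^d$, then $X$ has the law of a weak solution of \eqref{general}.
\end{thm}

\begin{thm}[Yamada--Watanabe theorem with jumps, {\cite[Theorems 1 and 2]{BLP}}]\label{yw}
Suppose that pathwise uniqueness holds for \eqref{general}. Then two weak solutions with the same initial law have the same law. If a weak solution with a given initial law exists, then so does a strong solution with that initial law.
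\end{thm}

Equation \eqref{SDEc} has the form \eqref{general}, with $U=I\times\R_+\times(\X\setminus\{0\})$, $\pi=\sum_k\delta_k\otimes d\theta\otimes\nu_k$ and
\[
b=\sum_kr_k\beta_k,\qquad \sigma=\big(\sqrt{r_f}\,\Sigma_f\ \big|\ \sqrt{r_m}\,\Sigma_m\ \big|\ \sqrt{r_S}\,\Sigma_S\big),\qquad \kappa(z,k,\theta,u)=u\,\ind_{\theta\le r_k(z)} .
\]
To have coefficients on the whole of $\R^2$, we set $r_k(z)=r_k(z^+)$, where $z^+=(z_1\vee0,z_2\vee0)$. The equation of the $j$-th coordinate involves only rates that vanish when $z_j\le0$. A coordinate is therefore constant after any time at which it is negative. As it has no negative jumps, it can be negative only if it starts so. Thus, for any $\R^2$-valued solution $X$, the difference $X-X^+$ is constant and $X^+$ is an $\X$-valued solution. In particular, Theorem \ref{unique} gives pathwise uniqueness in $\R^2$, as Theorem \ref{yw} requires.

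\section{Assumption \texorpdfstring{C$'$}{C'}}

The uniqueness argument of \cite[Section 4]{BCMS} allows some jump measures of infinite variation, through a hypothesis called (F6) there. We check that our condition on the small jumps is weaker.

Assume \eqref{mom}. Let $\bar\nu$ be the sum of the two marginals of $\nu$, restricted to $(0,\infty)$, and set
\[
W(a)=\int_{(0,a]}y^2\,\bar\nu(dy),\qquad J(a)=1+\int_{(a,\infty)}y\,\bar\nu(dy).
\]
Hypothesis (F6) for $\bar\nu$ means that $\liminf_{a\to0}W(a)e^{\eps_0J(a)}=0$ for some $\eps_0>0$.

\begin{lem}
Under \eqref{mom}, Hypothesis {\rm(F6)} for $\bar\nu$ implies Assumption {\bf C$'$}. The converse is false.
\end{lem}

\begin{proof}
Since $|u|\le\sqrt2\,(u_1\vee u_2)$, we have for every $a>0$
\[
\rho(x)\le x+2\int(xy)\wedge y^2\,\bar\nu(dy)\le2J(a)\big(W(a)+x\big).
\]
Given $\delta>0$, choose $a$ with $W(a)\le\delta e^{-\eps_0J(a)}$. Then
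\[
\int_0^\delta\frac{dx}{\rho(x)}\ge\frac{\log(1+e^{\eps_0J(a)})}{2J(a)}\ge\frac{\eps_0}2 .
\]
This bound does not depend on $\delta$, so the integral diverges at $0$.

For the converse, let $\nu$ be carried by one axis, with density $y^{-2}\log\log(1/y)$ on $(0,e^{-e})$. Then $\rho(x)\sim x\log(1/x)\log\log(1/x)$ as $x\to0$, so {\bf C$'$} holds. But $W(a)\ge a$ for small $a$ and $J(a)/\log(1/a)\to\infty$, so (F6) fails.
\end{proof}

The paper \cite{BCMS} also contains statements up to the explosion time when \eqref{mom} fails, and a uniqueness theorem for a system with more general coefficients. They are not part of its main theorem and are not reproved here.

\end{document}
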